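\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\numberwithin{equation}{section}

\title{A short proof that dimension reduction\\ preserves quiver symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nijholt, Rink and Schwenker showed that the quiver symmetry of a dynamical system passes to its Lyapunov-Schmidt reduction, its global center manifold reduction and its normal form. We give a short proof of all three statements. The first two follow from a single one-line computation. For the third, we let the homological operator act on polynomial maps from the source of an arrow to its target. The two sides of the desired identity then solve the same uniquely solvable linear equation. As an application, we treat Lyapunov-Schmidt reduction for periodic orbits.
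\end{abstract}

\section{Introduction}\label{secintro}
In this paper we simplify the proof of the main result of Nijholt, Rink and Schwenker \cite{NRS}. That result concerns a finite family of differential equations, linked by linear maps that carry solutions to solutions. The maps need not be invertible, and they may connect spaces of different dimensions. Such a family is said to have quiver symmetry. Group actions provide examples, and so do the maps that relate a network to its subnetworks and quotients \cite{deville}, \cite{torok}.

The result says that the family keeps its symmetry when every member undergoes Lyapunov-Schmidt reduction, global center manifold reduction or normal form reduction. These are Theorems 7.1, 8.2 and 9.6 of \cite{NRS}. For compact groups such statements are classical, see \cite{GSS}. For semigroup networks they were obtained by Rink and Sanders \cite{RShidden}, \cite{RSnormal} and by Nijholt, Rink and Sanders \cite{CMR}. We know of no proof for general quivers other than the one in \cite{NRS}.

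Most of the work in that proof goes into normal forms. Like \cite{RSnormal}, it normalises inside a Lie algebra of symmetric vector fields. It shows that equivariance is preserved by Lie brackets and by taking semisimple parts, introduces a space of conjugate pairs of polynomial vector fields, and finds the semisimple-nilpotent decomposition of the homological operator on that space. It then solves the homological equation there and compares the outcome with the solutions at the separate vertices.

We need none of these steps. Suppose that $R:E\to E'$ is one of the linear maps, and that $G$ and $G'$ generate the normalising transformations of $E$ and $E'$. We want to know that $R\circ G=G'\circ R$. Both sides are maps from $E$ to $E'$, so we write down the homological equation for such maps. It has exactly one solution, and both sides solve it.

The other two reductions are instances of one operation: restrict the vector field to a graph, and project. We treat this operation once, without using the function that parametrises the graph. It then only remains to see that $R$ maps one graph into the other, and the reasons for this are the ones given in \cite{NRS}. More generally, deducing symmetry from uniqueness is an old idea, cf.\ \cite{GSS}. Homological operators on maps between different spaces are also familiar, for instance from the computation of invariant manifolds \cite{CFL}. Our contribution is to use one of them to compare two normal forms.

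We prove the three theorems with the hypotheses of \cite{NRS}, and for the very same reduced systems. Apart from elementary linear algebra and ODE theory, we quote only the implicit function theorem and the classical global center manifold theorem. These serve, as in \cite{NRS}, to define the reductions.

Section \ref{secex} shows the normal form argument in a small example. Section \ref{secdef} fixes notation, and Section \ref{seclem} contains our two lemmas. The three theorems are proved in Sections \ref{secLS}, \ref{secCM} and \ref{secNF}. Section \ref{secper} is not needed for these proofs. It applies the same lemmas to periodic orbits, a case that was left open in \cite{NRS}.

\section{A small feedforward example}\label{secex}
Consider the planar system
$$\dot x=2x+x^2\, ,\qquad \dot y=y+g(x,y)\, ,$$
where $g$ vanishes to second order at the origin. The map $R(x,y)=x$ carries its solutions to those of the first equation. That equation loses its quadratic term under the flow of $G'(x)=-x^2/2$, because $x^2=(2-2x\partial_x)G'$.

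For the planar system, the first component $G_1$ of the quadratic generator $G$ is found from
$$x^2=Z_1+(2-2x\partial_x-y\partial_y)G_1\, .$$
The operator here acts on maps from $\R^2$ to $\R$. It has the eigenvalues $-2,-1,0$ on $x^2,xy,y^2$. So there is exactly one solution with $Z_1\in{\rm span}\{y^2\}$ and $G_1\in{\rm span}\{x^2,xy\}$. But $G'\circ R$, together with $Z_1=0$, is such a solution. Hence $R\circ G=G_1=G'\circ R$. Section \ref{secNF} repeats this argument for arbitrary $R$.

\section{Quiver symmetry, one arrow at a time}\label{secdef}
We use the terminology of \cite{NRS}.

\begin{defi}
Let ${\bf Q}$ be a {\it quiver}, that is, a finite directed multigraph, with vertices $v\in V$ and with arrows $a\in A$ running from $s(a)$ to $t(a)$. A {\it representation} of ${\bf Q}$ assigns a finite dimensional real vector space $E_v$ to each vertex and a linear map $R_a:E_{s(a)}\to E_{t(a)}$ to each arrow. A family ${\bf F}$ of maps $F_v:E_v\to E_v$ is {\bf Q}-{\it equivariant} if
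$$R_a\circ F_{s(a)}=F_{t(a)}\circ R_a\quad\mbox{for all}\ a\in A\, .$$
If the $F_v$ depend on a parameter, we ask this for each of its values.
\end{defi}

\noindent Each reduction below is carried out vertex by vertex, without reference to the arrows. Moreover, an identity that holds near the origin for each arrow holds on a common neighbourhood for all arrows leaving a given vertex, as there are finitely many. In every proof we may therefore fix one arrow. We write it as
$$R:E\to E'\, ,\qquad R\circ F=F'\circ R\, .$$
A prime always marks an object at the target vertex, which may equal the source vertex.

Two consequences of this relation will be used, both globally and near the origin. First, since $R$ is linear, the homogeneous Taylor terms of $F$ and $F'$ at $0$ satisfy the same relation. In particular $RL=L'R$, where $L=DF(0)$ and $L'=DF'(0)$. Second, $R$ maps integral curves to integral curves. So the flows of $C^1$ vector fields $F$ and $F'$ satisfy $R\circ e^{tF}=e^{tF'}\circ R$, by uniqueness of solutions.

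\section{Projections and reductions}\label{seclem}
Let $L$ be a linear operator on a finite dimensional real space $E$, and let $\Sigma\subset\mathbb{C}$ be closed under conjugation. The {\it spectral projection} of $L$ for $\Sigma$ projects onto the sum of the generalised eigenspaces with eigenvalue in $\Sigma$, along the sum of the others. For $\Sigma=\{0\}$ we write the resulting splitting as $E=E^{\rm ker}\oplus E^{\rm im}$, and call the summands the {\it generalised kernel} and the {\it reduced image}. Note that $L$ is invertible on $E^{\rm im}$. The first lemma is standard, cf.\ \cite[Proposition 6.5]{NRS}.

\begin{lem}\label{spectral}
Let $L$ and $L'$ be operators on $E$ and $E'$, and let $R:E\to E'$ be linear with $RL=L'R$. Then $R$ maps each complex generalised eigenspace of $L$ into that of $L'$ for the same eigenvalue. Hence $R\pi=\pi'R$ for the spectral projections $\pi,\pi'$ of $L,L'$ for any $\Sigma$.
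\end{lem}
\begin{proof}
After complexifying, $R(L-\mu)^n=(L'-\mu)^nR$ for all $\mu\in\mathbb{C}$ and $n\geq 1$.
\end{proof}

\noindent In the next definition and lemma the spaces may have any dimension.

\begin{defi}\label{defred}
Let $\pi$ be a linear projection on $E$, let $M\subset E$ be a set on which $\pi$ is injective, and let $F:M\to E$. The {\it reduction of $F$ along $M$} is the map $f:\pi(M)\to\im\pi$ given by
$$f(\pi x)=\pi F(x)\quad\mbox{for}\ x\in M\, .$$
\end{defi}

\begin{lem}\label{graph}
Let $f$ and $f'$ be the reductions of $F$ along $M$ and of $F'$ along $M'$, and let $R$ be linear with $R\pi=\pi'R$. If $x\in M$, $Rx\in M'$ and $RF(x)=F'(Rx)$, then $f'(R\xi)=Rf(\xi)$ at $\xi=\pi x$.
\end{lem}
\begin{proof}
$f'(R\xi)=f'(\pi'Rx)=\pi'F'(Rx)=R\pi F(x)=Rf(\xi)$.
\end{proof}

\section{Lyapunov-Schmidt reduction and quiver symmetry}\label{secLS}
We first recall the reduction. Let $\Lambda\subset\R^p$ be an open neighbourhood of $0$, and let $F:E\times\Lambda\to E$ be smooth with $F(0;0)=0$. Let $\pi$ be the spectral projection of $L=D_xF(0;0)$ onto $E^{\rm ker}$. Since $L$ is invertible on $E^{\rm im}$, the implicit function theorem applies to $(1-\pi)F=0$. It gives an open neighbourhood $N$ of $(0;0)$ in $E\times\Lambda$ such that the set
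$$M_\lambda=\{x\in E\mid (x;\lambda)\in N\ \mbox{and}\ F(x;\lambda)\in E^{\rm ker}\}$$
consists of the points $\xi+\phi(\xi;\lambda)$, for a smooth $E^{\rm im}$-valued map $\phi$ that is defined near $(0;0)\in E^{\rm ker}\times\Lambda$ and has $\phi(0;0)=0$. The {\it Lyapunov-Schmidt reduction}
$$f(\xi;\lambda)=\pi F(\xi+\phi(\xi;\lambda);\lambda)$$
is thus the reduction of $F(\,\cdot\,;\lambda)$ along $M_\lambda$.

\begin{thr}[Lyapunov-Schmidt reduction, \cite{NRS}]\label{LS}
Let ${\bf F}$ be a smooth, parameter dependent, {\bf Q}-equivariant family with $F_v(0;0)=0$ for all $v$. Then for every arrow $a$ we have $R_a(E_{s(a)}^{\rm ker})\subset E_{t(a)}^{\rm ker}$, and
$$R_af_{s(a)}(\xi;\lambda)=f_{t(a)}(R_a\xi;\lambda)$$
on a neighbourhood of $(0;0)$ in $E^{\rm ker}_{s(a)}\times\Lambda$ that depends only on $s(a)$.
\end{thr}
\begin{proof}
Lemma \ref{spectral} gives $R\pi=\pi'R$, and so the inclusion. Put $x=\xi+\phi(\xi;\lambda)\in M_\lambda$. For small $(\xi;\lambda)$ we have $(Rx;\lambda)\in N'$ by continuity, while $F'(Rx;\lambda)=RF(x;\lambda)\in E'^{\,\rm ker}$. So $Rx\in M'_\lambda$, and Lemma \ref{graph} applies.
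\end{proof}

\section{Center manifolds and quiver symmetry}\label{secCM}
Now let $\pi$ be the spectral projection of $L$ for $\Sigma=i\R$, with image $E^c$ and kernel $E^h$. The classical theorem reads as follows, see \cite{vdb}.

\begin{thr}\label{classicalCM}
For every linear $L:E\to E$ and $k\geq1$ there is an $\varepsilon>0$ with the following property. Let $F:E\to E$ be $C^k$, with $F(0)=0$ and $DF(0)=L$. Assume that $F-L$ and its derivatives up to order $k$ are bounded, and that $\sup_x\|DF(x)-L\|<\varepsilon$. Then the flow-invariant set
$$M=\Big\{x\in E\ \Big|\ \sup_{t\in\R}\|(1-\pi)e^{tF}(x)\|<\infty\Big\}$$
is the graph of a $C^k$ map $\phi:E^c\to E^h$ with $\phi(0)=0$ and $D\phi(0)=0$.
\end{thr}

\noindent The set $M$ is the {\it global center manifold}. The {\it center manifold reduction} $F^c(\xi)=\pi F(\xi+\phi(\xi))$ is the reduction of $F$ along $M$.

\begin{thr}[Center manifold reduction, \cite{NRS}]\label{CM}
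Let ${\bf F}$ be a {\bf Q}-equivariant family in which every $F_v$ satisfies the hypotheses of Theorem \ref{classicalCM}. Then for every arrow $a$,
$$R_a(E^c_{s(a)})\subset E^c_{t(a)}\, ,\quad R_a(M_{s(a)})\subset M_{t(a)}\, ,\quad R_a\circ F^c_{s(a)}=F^c_{t(a)}\circ R_a\ \mbox{on}\ E^c_{s(a)}\, .$$
\end{thr}
\begin{proof}
Lemma \ref{spectral} gives $R\pi=\pi'R$, and so the first inclusion. If $x\in M$, then $(1-\pi')e^{tF'}(Rx)=R(1-\pi)e^{tF}(x)$ is bounded in $t$. So $Rx\in M'$, and Lemma \ref{graph} applies.
\end{proof}

\begin{remk}
Like its counterpart in \cite{NRS}, this is a statement about global center manifolds. We do not address the local question raised there.
\end{remk}

\section{Normal forms and quiver symmetry}\label{secNF}
Let $L$ and $L'$ be operators on $E$ and $E'$, and let $P^k(E,E')$ be the space of homogeneous polynomial maps $E\to E'$ of degree $k+1$. On this space we define the {\it homological operator}
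$$(\ad H)(x)=L'H(x)-DH(x)Lx\, .$$
We call $H$ {\it resonant} if it lies in the generalised kernel of $\ad$, and {\it nonresonant} if it lies in the reduced image. Because $\ad$ is invertible on its reduced image, every $Y\in P^k(E,E')$ can be written in exactly one way as
\begin{equation}\label{hom}
Y=Z+\ad G\, ,\quad\mbox{with $Z$ resonant and $G$ nonresonant}\, .
\end{equation}

The case $(E',L')=(E,L)$ gives the usual operator $\ad_L$ on vector fields, and with it the usual construction of the normal form, cf.\ \cite{murdock}. Let $F$ be a smooth vector field near $0\in E$ with Taylor series $L+F^1+F^2+\ldots$, where $F^k\in P^k(E,E)$. For $k\geq 1$, the {\it $k$-th normalisation step} writes $F^k=Z+\ad G$ as in \eqref{hom}, and replaces $F$ by its pushforward $\Psi_*F$ under the time-one flow $\Psi=e^{G}$. As $\Psi(x)=x+G(x)+\mathcal{O}(\|x\|^{k+2})$, we have
$$\Psi_*F=F-\ad G+\mathcal{O}(\|x\|^{k+2})\, .$$
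So the step turns $F^k$ into $Z$ and does not affect the terms of lower degree. Performing steps $1,\ldots,r$ in succession yields the {\it normal form $\overline F$ of order $r$}, in which $\overline F^1,\ldots,\overline F^r$ are resonant.

In \cite{NRS} each step is specified by asking that $Z\in\ker\ad_S$ and $G\in\im\ad_S$, where $S$ is the semisimple part of $L$. The following well-known fact shows that this is the same construction. We use it for no other purpose.

\begin{prop}\label{dictionary}
In $P^k(E,E)$, the resonant elements form $\ker\ad_S$ and the nonresonant ones form $\im\ad_S$. The former are those that commute with all $e^{tS}$.
\end{prop}
\begin{proof}
For any linear $K$ we have $e^{t\ad_K}G=e^{tK}\circ G\circ e^{-tK}$. This gives the description of $\ker\ad_S$. It also shows that $\ad_S$ and $\ad_{L-S}$ commute, and that $e^{t\ad_{L-S}}$ is polynomial in $t$, so that $\ad_{L-S}$ is nilpotent. In complex coordinates that diagonalise $S$, the monomial vector fields are an eigenbasis for $\ad_S$. So $\ad_S$ is the semisimple part of $\ad_L$, and its kernel and image are as claimed.
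\end{proof}

\begin{thr}[Normal form reduction, \cite{NRS}]\label{NF}
Let ${\bf F}$ be a smooth {\bf Q}-equivariant family with $F_v(0)=0$ for all $v$, and let $r\geq1$. Then the normal forms $\overline F_v$ of order $r$ satisfy
$$R_a\circ\overline F_{s(a)}=\overline F_{t(a)}\circ R_a\quad\mbox{near $0$, for all}\ a\in A\, .$$
The normalising transformations are also equivariant near $0$. Their generators and all the Taylor terms $\overline F_v^k$ are equivariant everywhere.
\end{thr}
\begin{proof}
It suffices to consider a single step, say the $k$-th, applied to vector fields with $R\circ F=F'\circ R$ near $0$. For these we have $RL=L'R$ and $R\circ F^k=F'^k\circ R$.

The linear maps $X\mapsto R\circ X$ and $X'\mapsto X'\circ R$ send $P^k(E,E)$ and $P^k(E',E')$ into $P^k(E,E')$. Since $RL=L'R$, both commute with $\ad$:
\begin{align*}
\ad(R\circ X)(x)&=L'RX(x)-R\,DX(x)Lx=R(\ad X)(x)\, ,\\
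\ad(X'\circ R)(x)&=L'X'(Rx)-DX'(Rx)RLx=(\ad X')(Rx)\, .
\end{align*}
By Lemma \ref{spectral}, both preserve resonance and nonresonance. Applying them to $F^k=Z+\ad G$ and $F'^k=Z'+\ad G'$, we obtain
$$R\circ Z+\ad(R\circ G)\ =\ R\circ F^k\ =\ F'^k\circ R\ =\ Z'\circ R+\ad(G'\circ R)\, .$$
These are two decompositions of the form \eqref{hom} of one element of $P^k(E,E')$. Hence $R\circ G=G'\circ R$.

The time-one flows therefore satisfy $R\circ\Psi=\Psi'\circ R$ near $0$. At $y=\Psi(x)$ the chain rule now gives
$$R(\Psi_*F)(y)=R\,D\Psi(x)F(x)=D\Psi'(Rx)F'(Rx)=(\Psi'_*F')(Ry)\, .$$
So the new vector fields, and hence their Taylor terms, are again related by $R$.
\end{proof}

\section{An application to periodic orbits}\label{secper}
Section 7 of \cite{NRS} asks how to keep quiver symmetry in the Lyapunov-Schmidt reduction for periodic orbits. We finish by answering this for orbits that bifurcate from an equilibrium. The reduction is the classical one on a space of loops \cite{GSS}, taken with respect to the generalised kernel, cf.\ \cite{KV}.

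Let $F$ and $L$ be as in Section \ref{secLS}, and fix $\omega>0$. Write $C^j$ for the Banach space of $2\pi$-periodic $C^j$ maps $u:\R\to E$. Solutions $x(t)=u((\omega+\tau)t)$ of $\dot x=F(x;\lambda)$ correspond to zeros of the smooth map
$$\mathcal{F}:C^1\times\Lambda\times\R\to C^0\, ,\qquad\mathcal{F}(u;\lambda,\tau)=F(u;\lambda)-(\omega+\tau)\frac{du}{ds}\, .$$
Its linearisation $\mathcal{L}=L-\omega\frac{d}{ds}$ multiplies the Fourier coefficient $\hat u_n$ by $L-in\omega$. Let $p_n$ be the complex spectral projection of $L$ for $\{in\omega\}$. Only finitely many $p_n$ are nonzero, so
$$(\Pi u)(s)=\sum_{n\in\mathbb{Z}}p_n\hat u_n\,e^{ins}$$
defines a real bounded projection of finite rank on $C^0$ and on $C^1$. It commutes with $\mathcal{L}$ and with the phase shifts $u\mapsto u(\cdot+\theta)$.

The restriction $\mathcal{L}:C^1\cap\ker\Pi\to C^0\cap\ker\Pi$ is an isomorphism. Indeed, it is injective because $L-in\omega$ is invertible on $\ker p_n$. It is also Fredholm of index zero, because $\mathcal{L}$ is a compact perturbation of the isomorphism $1-\omega\frac{d}{ds}$ and we have only split off an operator on the finite dimensional space $\im\Pi$. By the implicit function theorem, the small solutions of $(1-\Pi)\mathcal{F}=0$ thus form a graph $M_{\lambda,\tau}$ over a neighbourhood of $0$ in $\im\Pi$, for small $(\lambda,\tau)$. Let $f(\,\cdot\,;\lambda,\tau)$ be the reduction of $\mathcal{F}(\,\cdot\,;\lambda,\tau)$ along $M_{\lambda,\tau}$. Its zeros correspond to the small solutions of period $2\pi/(\omega+\tau)$.

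\begin{thr}
Let ${\bf F}$ be as in Theorem \ref{LS}. Use the same $\omega$ at all vertices, and let the $R_a$ act pointwise on loops. Then $R_a(\im\Pi_{s(a)})\subset\im\Pi_{t(a)}$, and near the origin
$$R_af_{s(a)}(\xi;\lambda,\tau)=f_{t(a)}(R_a\xi;\lambda,\tau)\, .$$
Near the origin, each $f_v$ also commutes with all phase shifts.
\end{thr}
\begin{proof}
Lemma \ref{spectral} gives $Rp_n=p_n'R$, so that $R\Pi=\Pi'R$. Moreover $R\mathcal{F}(u;\lambda,\tau)=\mathcal{F}'(Ru;\lambda,\tau)$. For small $(u;\lambda,\tau)$ with $u\in M_{\lambda,\tau}$ it follows that $Ru\in M'_{\lambda,\tau}$, and Lemma \ref{graph} applies. The phase shifts are isometries that commute with $\Pi$ and $\mathcal{F}$, so the same argument applies to all of them on one neighbourhood.
\end{proof}

\end{document}
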